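# Optimal Convex Function Chasing with Machine-Learned Advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In convex function chasing, a decision-maker responds to a stream of convex cost functions and pays for moving between decisions. Given untrusted machine-learned (ML) advice, one would like to pay at most $1+\epsilon$ times the cost of the advice while keeping a small competitive ratio, called the robust ratio. For general inputs in Euclidean space, the best known robust ratio is exponential in $1/\epsilon$, whereas the known lower bound is linear.

We determine this trade-off up to universal constants. In $\mathbb R^d$ with $d\ge2$, the optimal robust ratio is $\Theta\big((d+\log(1/\epsilon))/\epsilon\big)$ for chasing functions and $\Theta(d/\epsilon)$ for chasing bodies. The linear dependence on $d$ in the lower bounds uses a recent theorem of Christianson (2026) on chasing without advice. Our approach has a parallel in the adaptive protection levels that Golrezaei, Jaillet and Zhou (2023) introduced for resource allocation.

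We also determine the price of combining advice with an arbitrary baseline algorithm in $\ell_p$. For $1<p<\infty$ and $p\ne2$, it is $\Theta(\epsilon^{-\kappa_p})$, where $\kappa_p$ measures the asymmetry of the Bregman divergence of $|s|^p$. For example, $\kappa_4=2+\sqrt3$.

## 1 Introduction

Many operational decisions must be revised as conditions change, and each revision has a price. Consider a utility that sets the output of $d$ generators. In every period it learns a convex operating cost, determined by demand and weather, and it also pays for ramping the generators up or down. Reacting to every fluctuation wastes ramping cost, while reacting slowly wastes operating cost. Convex function chasing is the standard model of this tension.

The operator has two natural options. The first is a worst-case algorithm, such as the $(d+1)$-competitive algorithm of Sellke (2020), which ignores forecasts. The second is an ML policy, which may be nearly optimal on typical inputs but has no guarantee. Christianson, Handina and Wierman (2022) initiated the study of the best way to combine the two. The combination should be *consistent*, meaning that it costs little more than the advice. It should also be *robust*, meaning that it stays competitive whatever the advice does.

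In Hilbert space, their algorithm is $(\sqrt2+\epsilon)$-consistent and loses a factor $O(1/\epsilon^2)$ against the worst-case baseline. They reach consistency $1+\epsilon$ only under a diameter bound. Christianson, Shen and Wierman (2023) removed that assumption, but their algorithm loses a factor $2^{O(1/\epsilon)}$. They showed that this loss is necessary for metrical task systems and for chasing in an $\ell_1$ norm. For the Euclidean norm, these works leave a gap between $\Omega(1/\epsilon)$ and $2^{O(1/\epsilon)}$. To our knowledge, even the existence of a polynomial trade-off in the plane has remained open.

In this work, we close the gap using an approach that has a parallel in revenue management. Golrezaei, Jaillet and Zhou (2023) summarize an allocation policy by one number, a *protection level* that adapts to the demand seen so far. They convert consistency and robustness into upper and lower bounds on this number, and they prove optimality with inputs that share a prefix. Our protection level is the distance by which the algorithm stays back from the advice. Three features govern it:

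- First, the advice may turn out to be right at any moment. The algorithm must be able to afford the trip back, which bounds the protection level from above.
- Second, the advice may run away along a slowly bending path. An algorithm with little protection is then dragged a long way, which bounds the protection level from below.
- Third, staying back lets the algorithm cut corners, and the savings can buy more protection. The geometry of the norm determines how fast this process compounds.

### 1.1 Our Contributions and Results

**An Adaptive Protection Level Algorithm (Sections 3 and 5).** We give a deterministic closed-form rule that maintains two counters. In every inner product space it is $(1+\epsilon)$-consistent. Its cost is at most $O(1/\epsilon)$ times the baseline's movement cost plus $O(\epsilon^{-1}\log(2/\epsilon))$ times the baseline's service cost (Theorem 1). No bound on the dimension, the diameter or the gradients is needed.

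**Matching Lower Bounds (Sections 4 and 5).** Both factors are necessary in the plane, even for randomized algorithms. We also show that the factor $1/\epsilon$ must multiply the competitive ratio of chasing without advice (Theorem 2). For $d\ge2$, the optimal ratios at consistency $1+\epsilon$ are therefore as follows.

| Requests in Euclidean $\mathbb R^d$ | Against a given baseline | Against the offline optimum |
|---|---|---|
| Convex functions | $\Theta(\epsilon^{-1}\log(2/\epsilon))$ | $\Theta((d+\log(1/\epsilon))/\epsilon)$ |
| Convex bodies | $\Theta(1/\epsilon)$ | $\Theta(d/\epsilon)$ |

The first column is proved here from first principles. The second also uses the two results quoted in Section 2.3.

**Other Norms (Section 6).** For $1<p<\infty$ and $p\neq2$, the optimal ratio against a baseline in $\ell_p$ is $\Theta(\epsilon^{-\kappa_p})$ for an explicit exponent $\kappa_p>1$ (Theorem 4). The exponent diverges as $p\to1$, in agreement with the exponential lower bound for $\ell_1$.

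### 1.2 Other Related Works

**Online Decision-making with ML Advice.** Consistency and robustness were introduced by Lykouris and Vassilvitskii (2018) and Purohit, Svitkina and Kumar (2018). Optimal trade-offs are known for several problems, including ski rental (Wei and Zhang, 2020) and deterministic non-clairvoyant scheduling (Benomar and Perchet, 2026). We borrow the terminology of Golrezaei et al. (2023) described above, but none of their theorems.

**Chasing with Advice.** Blum and Burch (2000) and Antoniadis et al. (2020) combine online algorithms in metric spaces. Rutten et al. (2023) study unreliable advice for non-convex costs, and obtain a polynomial trade-off for convex costs on the line. Two of our ingredients come from the closest works. Christianson et al. (2022) play on the segment between the advice and the baseline, and use the distance to the advice as a potential. Christianson et al. (2023) adjust the weight of the advice using cumulative costs and the distance between the two trajectories. The new ingredients are the shape of our protection level, the geometric inequality behind it (Lemma 1), and the spiral construction showing that this shape is optimal (Lemma 5).

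**Chasing without Advice.** Friedman and Linial (1993) introduced convex body chasing and proved a lower bound of $\sqrt d$. Bubeck et al. (2019) gave the first finite ratio in every dimension. Argue et al. (2020) and Sellke (2020) achieved $O(d)$, and Christianson (2026) proved a linear lower bound.

## 2 Model

Let $X$ be a real normed space. The decision-maker starts at $x_0=0$. In round $t=1,\dots,T$, it observes a convex function $f_t:X\to[0,\infty)$ and then chooses $x_t\in X$. The horizon $T$ is unknown. A trajectory $\mathbf x=(x_t)$ has costs

$$\operatorname{move}(\mathbf x)=\sum_t\|x_t-x_{t-1}\|,\qquad \operatorname{serv}(\mathbf x)=\sum_t f_t(x_t),\qquad \operatorname{cost}=\operatorname{move}+\operatorname{serv}.$$

We write $\mathrm{OPT}$ for the infimum of the cost over all trajectories. In *body chasing*, request $t$ is a nonempty closed convex set, $x_t$ must lie in that set, and there is no service cost.

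### 2.1 ML Advice

Before choosing $x_t$, the algorithm sees a suggested point $a_t$. In the *combination setting*, it also sees the point $b_t$ of a baseline. Both trajectories start at $0$ and are otherwise arbitrary. In body chasing, they lie in the requested sets.

### 2.2 Performance Measures

An algorithm is *$(1+\epsilon)$-consistent* if $\operatorname{cost}(\mathbf x)\le(1+\epsilon)\operatorname{cost}(\mathbf a)$ on every input. It is *$R$-robust* if $\operatorname{cost}(\mathbf x)\le R\cdot\mathrm{OPT}$ on every input. In the combination setting, $\operatorname{cost}(\mathbf b)$ replaces $\mathrm{OPT}$. For randomized algorithms, we use expected costs against an oblivious adversary. Throughout, $0<\epsilon\le1$.

### 2.3 Objectives

Let $R_d(\epsilon)$ be the infimum of the robust ratios of $(1+\epsilon)$-consistent algorithms in Euclidean $\mathbb R^d$. Let $Q_X(\epsilon)$ be the corresponding infimum in the combination setting in $X$. A superscript "body" denotes the versions for body chasing. Our goal is to determine these quantities.

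Let $C_d\ge1$ be the optimal competitive ratio of body chasing without advice in Euclidean $\mathbb R^d$. The following results are used only in Corollary 1.

**Fact 1 (Sellke, 2020).** *For function chasing in $\mathbb R^d$, the functional Steiner point is an online trajectory $\mathbf b$ with $\operatorname{move}(\mathbf b)\le d\cdot\mathrm{OPT}$ and $\operatorname{serv}(\mathbf b)\le\mathrm{OPT}$. For body chasing, it is $d$-competitive.*

Sellke proves the two bounds in continuous time. His reduction to discrete time plays the cheapest point visited during each round, and so preserves both bounds.

**Fact 2 (Christianson, 2026, preprint).** *$C_d=\Omega(d)$.*

### 2.4 Notation

We assume that $X$ is smooth, so each $x\ne0$ has a unique functional $x^*$ of norm one with $\langle x^*,x\rangle=\|x\|$. This functional is the derivative of the norm at $x$. For unit vectors $u,v$ and any $w\in X$, define

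$$\Delta(u,v)=1-\langle v^*,u\rangle,\qquad \mathcal E_u(w)=\|w\|-\langle u^*,w\rangle.$$

The *excess* $\mathcal E_u(w)$ is the part of a velocity $w$ that makes no progress in direction $u$. It is nonnegative, positively homogeneous and subadditive in $w$.

**Definition 1 (Asymmetry).** Let $\kappa\ge1$. The space $X$ has *asymmetry at most $\kappa$* if $\Delta(u,v)\le\kappa\,\Delta(v,u)$ for all unit vectors $u,v$. It *attains asymmetry $\kappa$* if there are constants $G_0,M>0$ such that, for every unit vector $u$ and every $G\in(0,G_0]$, some unit vector $v$ satisfies

$$\Delta(u,v)=G\qquad\text{and}\qquad\Delta(v,u)\le G/\kappa+MG^2.$$

In an inner product space, $\Delta(u,v)=1-\langle u,v\rangle$ is symmetric. Such a space has asymmetry at most $1$. If its dimension is at least two, it attains asymmetry $1$ with $G_0=M=1$.

### 2.5 Roadmap

Section 3 defines our algorithms, and Section 4 bounds the protection level of every algorithm. Section 5 derives the Euclidean results, and Section 6 treats other norms. Full proofs are in the appendices.

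## 3 Adaptive Protection Level Algorithms

The *protection level* of any algorithm in round $t$ is $\rho_t=\|x_t-a_t\|$. Our algorithms set it using three quantities:

- $D_t=\|a_t-b_t\|$ is the distance between the advice and the baseline.
- $E_t$ counts the cost of the advice that did not increase this distance.
- $K_t$ is a weighted cost of the baseline.

**Definition 2 (Adaptive Protection Level Algorithms).** A protection level algorithm (PLA) has parameters $\kappa\ge1$, $\eta\in(0,1]$ and $\gamma\ge\beta$, where $\beta=2\eta^{-\kappa}$. Put $\Lambda=(1+\eta)^\kappa$ and

$$\psi(y)=\min\Big\{1,\ \frac{\Lambda}{(1+y^{1/\kappa})^{\kappa}}\Big\},\qquad \nu(y)=\min\Big\{1,\ \frac{(\kappa+2-y)^+}{\kappa+1}\Big\}.$$

Let $t_0$ be the first round in which the baseline pays a positive cost, and let $K_0$ be that cost. With $E_0=0$, define for $t\ge1$

$$\begin{aligned}
E_t&=E_{t-1}+\|a_t-a_{t-1}\|+D_{t-1}-\|a_t-b_{t-1}\|+\big(f_t(a_t)-f_t(b_t)\big)^+,\\
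K_t&=K_{t-1}+\beta\|b_t-b_{t-1}\|+\gamma\big(f_t(b_t)-f_t(a_t)\big)^+.
\end{aligned}$$

Before round $t_0$, the PLA stays at the origin, at no cost. From round $t_0$ on, it plays

$$x_t=\mu_ta_t+(1-\mu_t)b_t,\qquad \mu_t=\psi(D_t/K_t)\,\nu(E_t/K_t).\tag{1}$$

The protection level of a PLA is thus $(1-\mu_t)D_t$. In body chasing, the service terms are zero and $x_t$ is feasible by convexity.

The factor $\psi$ keeps the algorithm within distance $\Lambda K_t$ of the baseline. The factor $\nu$ abandons advice that has wasted much more than $K_t$. We will use two properties of $\psi$:

$$\psi(y)=1\iff y\le2/\beta,\qquad\qquad(1+y)\,\psi(y)\le\Lambda.\tag{2}$$

The second holds because $(1+y^{1/\kappa})^\kappa\ge1+y$.

### 3.1 Properties of PLAs

When the advice moves away from the baseline, a PLA falls behind it. The next lemma says that it can do so at the rate prescribed by $\psi$ without incurring more excess than the advice does. In the application, $u$ points from the baseline to the advice, and $v$ is the velocity of the advice.

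**Lemma 1 (Braking).** *Let $X$ have asymmetry at most $\kappa$. Let $u,v$ be unit vectors, $c=\langle u^*,v\rangle$ and $\delta=1-c$. For $0<s\le1$ and $0\le\tau\le(1-s)/(\kappa+1)$, put $g=s^\kappa(1-s)c+\tau\delta$. Then*

$$\mathcal E_u(s^\kappa v-gu)\le\delta.$$

This inequality drives both guarantees. The robustness guarantee holds for every choice of parameters.

**Lemma 2 (Cost against the Baseline).** *If $X$ has asymmetry at most $\kappa$, a PLA with parameter $\kappa$ satisfies*

$$\operatorname{cost}(\mathbf x)\le\operatorname{cost}(\mathbf b)+\Lambda(\kappa+3)\big(\operatorname{cost}(\mathbf b)+\beta\operatorname{move}(\mathbf b)+\gamma\operatorname{serv}(\mathbf b)\big).$$

Both lemmas are proved in Appendix A.

## 4 Bounds on the Protection Level

We now turn to arbitrary algorithms. Here $X$ is also assumed to be strictly convex, as are inner product spaces and $L_p$ for $1<p<\infty$. The proofs are in Appendix B.

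Call an input *simple* if request $t$ consists of a finite-dimensional compact convex set $P_t\ni a_t$ and a number $h_t\ge0$. Every trajectory must choose a point of $P_t$, and the point $x$ has service cost $h_t\|x-a_t\|$. A request with $h_t=0$ is a body. The following reduction is standard; the averaging step appears, for example, in Bansal et al. (2015).

**Lemma 3 (Simple Inputs).** *Every randomized algorithm for function chasing yields a deterministic algorithm for simple inputs with the same guarantees. The same holds for body chasing and simple inputs with all $h_t=0$.*

For the rest of this section, fix a deterministic $(1+\epsilon)$-consistent algorithm for simple inputs.

### 4.1 Transforming the Consistency Constraints

The algorithm's *budget* after round $t$ is

$$Z_t=(1+\epsilon)\operatorname{cost}(a_1,\dots,a_t)-\operatorname{cost}(x_1,\dots,x_t).$$

**Lemma 4 (Transforming the Consistency Constraints-I).** *In every round, $\rho_t\le Z_t$.*

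Applying this bound at every vertex of a slowly turning spiral limits how fast the protection level can grow.

**Lemma 5 (Transforming the Consistency Constraints-II).** *Suppose $X$ attains asymmetry $\kappa$. There is $c_0\in(0,1]$, depending only on $\kappa,G_0,M$, with the following property. If $\|a_t\|=1$ and $Z_t+\epsilon\le\xi\le c_0$, then the input can be continued with bodies that all contain the origin so that the algorithm's total cost is at least $(c_0/\xi)^\kappa$.*

### 4.2 Transforming the Robustness Constraints

The continuation in Lemma 5 is free for a trajectory that waits at the origin. A robust algorithm must therefore hold enough protection in advance.

**Lemma 6 (Transforming the Robustness Constraints).** *Suppose $X$ attains asymmetry $\kappa$ and the algorithm is also $R$-robust. Consider $t$ rounds in which the advice is a fixed unit vector $a$. Let $\mathbf b$ be a trajectory for these rounds with $\operatorname{cost}(\mathbf b)+\|b_t\|\le W$, where $W>0$. In the combination setting, $\mathbf b$ is the baseline. Then*

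$$\rho_t\ge c_0\min\{1,(RW)^{-1/\kappa}\}-2\epsilon.$$

## 5 Optimal Algorithms in Euclidean Space

**Theorem 1 (Upper Bound).** *In any inner product space, the PLA with $\kappa=1$, $\eta=\epsilon/6$ and $\gamma=\beta\ln(1+1/\eta)$ is $(1+\epsilon)$-consistent and satisfies*

$$\operatorname{cost}(\mathbf x)\le\frac{62}{\epsilon}\Big(\operatorname{move}(\mathbf b)+\ln\!\big(1+6/\epsilon\big)\operatorname{serv}(\mathbf b)\Big).$$

**Theorem 2 (Lower Bounds).** *There is a universal constant $c_1>0$ such that, for all $d\ge2$:*

1. *$Q^{\rm body}_{\mathbb R^d}(\epsilon)\ge c_1/\epsilon$.*
2. *Both $Q_{\mathbb R^d}(\epsilon)$ and $R_d(\epsilon)$ are at least $c_1\ln(2/\epsilon)/\epsilon$.*
3. *Both $R^{\rm body}_d(\epsilon)$ and $R_d(\epsilon)$ are at least $c_1C_{d-1}/\epsilon$.*

Apply Theorem 1 to the baseline of Fact 1, and combine Theorem 2 with Fact 2. This gives our main result.

**Corollary 1 (Optimal Trade-offs).** *For all $d\ge2$ and $0<\epsilon\le1$, with universal constants,*

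$$R_d(\epsilon)=\Theta\Big(\frac{d+\log(1/\epsilon)}{\epsilon}\Big),\qquad R_d^{\rm body}(\epsilon)=\Theta\Big(\frac d\epsilon\Big),$$

$$Q_{\mathbb R^d}(\epsilon)=\Theta\Big(\frac{\log(2/\epsilon)}{\epsilon}\Big),\qquad Q^{\rm body}_{\mathbb R^d}(\epsilon)=\Theta\Big(\frac1\epsilon\Big).$$

Fact 2 serves only to replace $C_{d-1}$ by $d$. The dependence on $\epsilon$ in each fixed dimension does not rely on it.

### 5.1 Proof Sketch of Theorems 1 and 2

The proofs are in Appendices C and D. For Theorem 1, we track the algorithm's cost plus its protection level. By Lemma 1, this sum grows by at most $1+2\eta$ per unit of advice cost.

When the baseline pays for service, the algorithm pays a share of about $D/K$. Integrating this share over $K$ produces the logarithm. When the baseline moves, $K$ grows and the algorithm slides toward the advice. Sideways motion made during this slide has only a second-order cost, so movement produces no logarithm.

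For Theorem 2, we let the advice rest at distance one and make protection expensive. By Lemma 6, the algorithm must hold protection of order $1/(RW)$ while a competing trajectory has paid $W$. Each doubling of $W$ through service costs therefore costs the algorithm order $1/R$. There are order $\log(1/\epsilon)$ doublings, and consistency allows a total of only $\epsilon$. For the last part, we request cones with apex at the advice. An algorithm that keeps its protection then solves a body chasing problem in the base of the cones.

### 5.2 An Example

**Example 1.** Fix the baseline at the origin of the plane, and take $\kappa=1$. Suppose the advice is at distance $D>K$ and moves at unit speed, at an angle $\theta\in[0,\pi]$ to the outward direction. Its excess is $1-\cos\theta$.

The obvious way to stay near the baseline is to project the advice onto the ball of radius $K$. The projected point has excess $(K/D)\sin\theta$, which is far larger than $1-\cos\theta$ for small $\theta$.

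Up to the factor $\Lambda$, the function $\psi$ instead scales the advice by $s=K/(K+D)$. The scaled point also stays in the ball. It has radial velocity $s^2\cos\theta$ and tangential speed $s\sin\theta$, so its excess is

$$\sqrt{s^4\cos^2\theta+s^2\sin^2\theta}-s^2\cos\theta\ \le\ 1-\cos\theta.$$

The two sides agree to second order as $\theta\to0$. This is why the hard inputs of Lemma 5 are nearly straight.

## 6 Extension to Other Norms

The same algorithm gives a polynomial trade-off in every space of finite asymmetry.

**Theorem 3 (General Upper Bound).** *Let $X$ have asymmetry at most $\kappa$, where $\kappa>1$. The PLA with $\eta=(\kappa-1)\epsilon/(6\kappa^2)$ and $\gamma=\beta$ is $(1+\epsilon)$-consistent, and it costs at most $O_\kappa(\epsilon^{-\kappa})\operatorname{cost}(\mathbf b)$.*

For $1<p<\infty$ and real $s,t$, define

$$B_p(s,t)=|s|^p-|t|^p-p|t|^{p-1}\operatorname{sgn}(t)(s-t),\qquad \kappa_p=\sup_{s\ne t}\frac{B_p(s,t)}{B_p(t,s)}.$$

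The number $1/\kappa_p$ is the symmetry coefficient of $|s|^p$, a notion used in first-order optimization by Bauschke, Bolte and Teboulle (2017).

**Theorem 4 (Optimal Trade-off in $\ell_p$).** *Let $1<p<\infty$ and $p\ne2$. Then $\max\{p-1,\frac1{p-1}\}\le\kappa_p<\infty$, and*

$$Q_{\ell_p}(\epsilon)=\Theta_p(\epsilon^{-\kappa_p}),\qquad Q^{\rm body}_{\ell_p}(\epsilon)=\Theta_p(\epsilon^{-\kappa_p}).$$

The proofs are in Appendices C and E. For $p=4$, cancelling a factor $(t-1)^2$ gives

$$\frac{B_4(1,t)}{B_4(t,1)}=\frac{3t^2+2t+1}{t^2+2t+3}.$$

The maximum is the larger root of $\kappa^2-4\kappa+1=0$, so $\kappa_4=2+\sqrt3$.

## 7 Concluding Remarks and Future Directions

We have determined, up to constant factors, how much robustness must be given up to stay within $1+\epsilon$ of ML advice in convex chasing. In Euclidean space, the loss is nearly linear in $1/\epsilon$. In $\ell_p$, it is polynomial, and the asymmetry of the norm sets the exponent. In both cases, an adaptive protection level suffices and randomization does not improve the order.

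Some questions remain. We have not identified the optimal constants. Our lower bounds need two dimensions, so they do not cover the line. Finally, the lower bound in Theorem 4 uses a number of coordinates that grows with $1/\epsilon$, and the exponent in $\ell_p^d$ for fixed $d$ may be smaller.

## Appendix A. Proof of Statements in Section 3

### A.1 Proof of Lemma 1

For real $t$, put

$$w(t)=s^\kappa v-tu,\qquad y(t)=\langle u^*,w(t)\rangle=s^\kappa c-t,\qquad F(t)=\mathcal E_u(w(t)).$$

Then $\|w\|=F+y$. By the triangle inequality, $F$ is nondecreasing. Since $F(0)=s^\kappa\delta\le\delta$, we may assume $g>0$.

Wherever $w\ne0$, write $\hat w=w/\|w\|$. The asymmetry bound gives

$$F'=1-\langle w^*,u\rangle=\Delta(u,\hat w)\le\kappa\,\Delta(\hat w,u)=\frac{\kappa F}{F+y}.\tag{3}$$

**Case 1: $\delta=0$.** Here $c=1$, so $y\ge y(g)=s^{\kappa+1}>0$ on $[0,g]$. By (3), $F'\le\kappa s^{-\kappa-1}F$ on this interval. Since $F(0)=0$, Grönwall's inequality gives $F(g)=0$.

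**Case 2: $\delta>0$.** Here $F>0$ on $[0,g]$, so $w\ne0$ there. Define

$$J=F^{1/\kappa}\Big(y+\frac F{\kappa+1}\Big).$$

By (3),

$$J'=\tfrac1\kappa F^{1/\kappa-1}(F+y)F'-F^{1/\kappa}\le0.$$

Suppose that $F(g)>\delta$. Then $F(t)=\delta$ for some $t\in[0,g)$. We have $y(t)>y(g)=s^{\kappa+1}c-\tau\delta$ and $\tau\le(1-s^{\kappa+1})/(\kappa+1)$. Hence

$$J(t)>\delta^{1/\kappa}\Big(s^{\kappa+1}c-\tau\delta+\frac\delta{\kappa+1}\Big)\ge\delta^{1/\kappa}s^{\kappa+1}\Big(c+\frac\delta{\kappa+1}\Big)=J(0).$$

This contradicts $J'\le0$. ∎

### A.2 A Continuous Version of a PLA

If the baseline never pays, neither does the PLA. Otherwise $K_0>0$, and we analyze the trajectory that uses (1) in every round. The actual PLA costs no more, since it pays nothing before round $t_0$ and then moves directly to $x_{t_0}$.

Replace round $t$ by three consecutive *legs* in continuous time.

1. **Advice move.** The point $a$ travels straight from $a_{t-1}$ to $a_t$ at unit speed, and $\dot E=1-\dot D$, where $D=\|a-b\|$.
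2. **Baseline move.** The point $b$ travels straight from $b_{t-1}$ to $b_t$ at unit speed, and $\dot K=\beta$.
3. **Service.** This leg has duration $|f_t(a_t)-f_t(b_t)|$. If $f_t(a_t)>f_t(b_t)$, it is an *advice service* leg and $\dot E=1$. Otherwise it is a *baseline service* leg and $\dot K=\gamma$.

In each leg, those of $a,b,E,K$ that are not mentioned stay fixed. The counters $E$ and $K$ are nondecreasing, and they equal $E_t$ and $K_t$ at the end of the round. At all times, put

$$\mu=\psi(D/K)\,\nu(E/K),\quad\lambda=1-\mu,\quad x=\mu a+\lambda b,\quad z=\mu D,\quad\rho=\lambda D.$$

Thus $z$ and $\rho$ are the distances from $x$ to the baseline and to the advice.

Let $\Gamma$ be the length traveled by $x$ plus a service charge. The charge accrues at rate $\mu$ on advice service legs and at rate $\lambda$ on baseline service legs. In both cases, the rate is nonincreasing during the leg. Let $m_t=\min\{f_t(a_t),f_t(b_t)\}$. By convexity, $f_t(x_t)$ is at most $m_t$ plus the charge of round $t$. With $m=\sum_tm_t$, we obtain

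$$\operatorname{cost}(\mathbf x)\le\Gamma_{\rm end}+m.\tag{4}$$

The advice legs have total duration $L=\operatorname{cost}(\mathbf a)-m$. The baseline legs have total duration $\operatorname{cost}(\mathbf b)-m$.

Since $K\ge K_0>0$, all these quantities are Lipschitz in time, and we may ignore the null set where a derivative fails to exist. We also ignore the at most one instant of each moving leg at which $D=0$. We abbreviate $\psi(D/K)$ and $\nu(E/K)$ to $\psi$ and $\nu$. When $\psi$, $\nu$ or $\mu$ equals $0$ or $1$, it is at an extremum, so its time derivative is zero.

### A.3 Lemma 7 and its Proof

**Lemma 7 (Rates).** *Let $X$ have asymmetry at most $\kappa$. The following hold at almost every time.*

- *(a) On advice legs, $\dot\Gamma-\dot z\le\Lambda\dot E$. If $E\ge(\kappa+2)K$, the left side is zero.*
- *(b) On baseline legs, $\dot\Gamma-\dot z\le1$. Moreover, $\dot\Gamma+\dot\rho\le2\lambda$ on baseline moves, and $\dot\Gamma+\dot\rho=\lambda$ on baseline service legs.*
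- *(c) If $X$ is an inner product space and $\kappa=1$, then $\dot\Gamma+\dot\rho\le1/\beta$ on baseline moves whenever $K\ge E$.*

*Proof.* On a moving leg, let $u=(a-b)/D$, let $v$ be the velocity of the moving point, and let $c=\langle u^*,v\rangle$.

**Part (a).** If $E\ge(\kappa+2)K$, then $\mu=\dot\mu=0$, so $\dot\Gamma=\dot z=0$. In general, on advice legs,

$$0\le-\dot\nu\le\frac{\dot E}{(\kappa+1)K}\le\frac{\dot E}{2K}.\tag{5}$$

On an advice service leg, (2) and (5) give

$$\dot\Gamma-\dot z=\mu+2D\psi|\dot\nu|\le\psi\,(1+D/K)\le\Lambda.$$

On an advice move, $\dot D=c$ and $\dot E=\delta=1-c$. Also $\dot x=\mu v+\dot\mu Du$ and $\dot z=\langle u^*,\dot x\rangle$. Therefore $\dot\Gamma-\dot z=\mathcal E_u(\dot x)$.

If $\psi=1$, then subadditivity, (5) and (2) give

$$\mathcal E_u(\dot x)\le\nu\delta+2D|\dot\nu|\le(1+D/K)\delta\le\Lambda\delta.$$

If $\psi<1$, put $s=1/(1+(D/K)^{1/\kappa})$. Then

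$$\psi=\Lambda s^\kappa,\qquad D\dot\psi=-\Lambda s^\kappa(1-s)c,\qquad s^\kappa D/K=(1-s)^\kappa\le1-s.$$

By (5), we can write $-s^\kappa D\dot\nu=\tau\delta$ with $0\le\tau\le(1-s)/(\kappa+1)$. With $g$ as in Lemma 1,

$$\dot x/\Lambda=\nu\,(s^\kappa v-gu)+(1-\nu)(-\tau\delta u).$$

The vector $s^\kappa v-gu$ has excess at most $\delta$ by Lemma 1. The vector $-\tau\delta u$ has excess $2\tau\delta\le\delta$. By convexity of the excess, $\mathcal E_u(\dot x)\le\Lambda\delta$.

**Part (b).** We first check that $\dot\mu\ge0$ on baseline legs. The factor $\nu$ is nondecreasing because $E$ is fixed and $K$ grows. If $\psi<1$, then $K<\beta D/2$ by (2). Since $\dot D\le1$ and $\dot K\ge\beta$, the ratio $D/K$ is then decreasing. So $\psi$ is nondecreasing as well. Put $g=D\dot\mu\ge0$.

On a baseline service leg, $\dot\Gamma=\lambda+g$, $\dot z=g$ and $\dot\rho=-g$, which gives both claims. On a baseline move, $\dot D=-c$ and

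$$\dot\Gamma=\|\lambda v+gu\|\le\lambda+g,\qquad\dot z=g-\mu c,\qquad\dot\rho=-g-\lambda c.$$

Hence $\dot\Gamma-\dot z\le\lambda+\mu c\le1$ and $\dot\Gamma+\dot\rho\le\lambda(1-c)\le2\lambda$.

**Part (c).** By (b), we may assume $\lambda>0$. Since $\nu=1$, we have $\mu=(1+\eta)K/(K+D)$ and $K<\beta D/2$. Thus $\lambda\le D/(K+D)$, and

$$g=(1+\eta)\frac{D(\beta D+cK)}{(K+D)^2}\ge\frac{\beta D^2}{2(K+D)^2}\ge\frac{\beta\lambda^2}2.$$

By concavity of the square root,

$$\dot\Gamma=\sqrt{g^2+2\lambda gc+\lambda^2}\le g+\lambda c+\frac{\lambda^2}{2g}.$$

Therefore $\dot\Gamma+\dot\rho\le\lambda^2/(2g)\le1/\beta$. ∎

### A.4 Proof of Lemma 2

Integrate $\dot\Gamma-\dot z$ using Lemma 7. Advice legs contribute only while $E<(\kappa+2)K\le(\kappa+2)K_T$, so they contribute at most $\Lambda(\kappa+2)K_T$. Baseline legs contribute at most their duration, $\operatorname{cost}(\mathbf b)-m$. Initially $z=0$, and by (2), $z\le\psi D\le\Lambda K$ at all times. Equation (4) now gives

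$$\operatorname{cost}(\mathbf x)\le\operatorname{cost}(\mathbf b)+\Lambda(\kappa+3)K_T.$$

Finally, $K_T\le K_0+\beta\operatorname{move}(\mathbf b)+\gamma\operatorname{serv}(\mathbf b)$ and $K_0\le\operatorname{cost}(\mathbf b)$. ∎

## Appendix B. Proof of Statements in Section 4

### B.1 Proof of Lemma 3

Give the function chasing algorithm the finite convex functions

$$f_t(x)=h_t\|x-a_t\|+(2+h_t)\operatorname{dist}(x,P_t).$$

Feasible trajectories keep their costs, so the offline optimum does not increase.

Replace each answer $x_t$ by its nearest point in $P_t$. This adds at most $2\operatorname{dist}(x_t,P_t)$ to the movement and at most $h_t\operatorname{dist}(x_t,P_t)$ to the first term of $f_t$. The penalty term, which now vanishes, covers both. For body chasing, this step is unnecessary.

Next, replace each random answer by its expectation. The expectation depends only on the input so far and lies in $P_t$. By Jensen's inequality, the resulting cost is at most the original expected cost. ∎

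### B.2 Proof of Lemma 4

Append the body $\{a_t\}$, let the advice stay at $a_t$, and end the input. The advice pays nothing more, while the algorithm pays $\rho_t$. Consistency on this input says that $Z_t-\rho_t\ge0$. ∎

### B.3 Proof of Lemma 5

Put $\theta=1/(2\kappa)$ and fix a large integer $k_0$. The choice of $k_0$ and all constants below depend only on $\kappa,G_0,M$. In Parts 1 and 2, we measure lengths and costs in units of $1/k_0$. The advice is then at a point $y_{k_0}$ of norm $k_0$.

**Part 1: The spiral.** Given $y_k$ with $\|y_k\|=k$, use Definition 1 to choose a unit vector $v_k$ with

$$\Delta(y_k/k,v_k)=k^{-\theta},\qquad\delta_k:=\Delta(v_k,y_k/k)\le k^{-\theta}/\kappa+Mk^{-2\theta}\le\tfrac12.$$

For $\ell\ge0$, we have $k+\ell(1-\delta_k)\le\|y_k+\ell v_k\|\le k+\ell$. So for some $\ell_k\in[1,1/(1-\delta_k)]\subseteq[1,2]$, the point $y_{k+1}=y_k+\ell_kv_k$ has norm $k+1$. Define

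$$q_k=k-\langle v_k^*,y_k\rangle=k^{1-\theta},\qquad q_k'=k+1-\langle v_k^*,y_{k+1}\rangle=q_k-(\ell_k-1).$$

Since $\ell_k-1\le\delta_k+2\delta_k^2$, we have

$$\frac{\ell_k-1}{q_k}\le\frac1{\kappa k}+O(k^{-1-\theta}).$$

For large $k_0$, it follows that $0<q_k'\le q_k\le q_{k+1}$ and $\ln(q_k/q_k')\le1/(\kappa k)+O(k^{-1-\theta})$. The error terms are summable. Hence there is a constant $M_1$ such that

$$\prod_{j=i}^{k-1}\frac{q_j}{q_j'}\le M_1(k/i)^{1/\kappa}\qquad(k_0\le i\le k).\tag{6}$$

**Part 2: An upper bound on the protection level.** For $k=k_0,k_0+1,\dots$, request the segment $[0,y_k]$ with advice $y_k$. If there is a baseline, it stays at the origin during these requests. Index the new rounds by $k$, and write the algorithm's answer as $x_k=(1-\lambda_k)y_k$. By Lemma 4,

$$S_k:=Z_k-\lambda_kk\ge0.$$

The algorithm's movement satisfies

$$\|x_{k+1}-x_k\|\ge\langle v_k^*,x_{k+1}-x_k\rangle=\ell_k-\lambda_{k+1}(k+1-q_k')+\lambda_k(k-q_k).$$

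Substituting this into $Z_{k+1}=Z_k+(1+\epsilon)\ell_k-\|x_{k+1}-x_k\|$ gives

$$S_{k+1}+\lambda_{k+1}q_k'\le S_k+\lambda_kq_k+2\epsilon.$$

Let $U_k=\lambda_k+S_k/q_k$. Because $S_{k+1}\ge0$ and $q_k'\le q_{k+1}$, the left side is at least $q_k'U_{k+1}$. Therefore

$$U_{k+1}\le\frac{q_k}{q_k'}\Big(U_k+\frac{2\epsilon}{q_k}\Big).$$

The advice does not move at the first new request, so that request does not increase the budget. Taking the change of units into account, $U_{k_0}\le\lambda_{k_0}k_0+S_{k_0}\le k_0\xi$. Unrolling the recursion with (6), and using $\epsilon\le\xi$, we get

$$\lambda_k\le U_k\le M_1k^{1/\kappa}\Big(k_0\xi+2\epsilon\sum_{i\ge k_0}i^{-1-\theta}\Big)\le M_2k^{1/\kappa}\xi$$

for a constant $M_2\ge1$.

**Part 3: The cost.** Set $c_0=(2M_2)^{-1}(4k_0)^{-1/\kappa}$, and stop at $k=\lfloor(2M_2\xi)^{-\kappa}\rfloor$. Since $\xi\le c_0$, we have $k\ge k_0$. By Part 2, $\lambda_k\le1/2$. In the original units, the algorithm's distance from the origin is at least

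$$\frac{k}{2k_0}\ge\frac{(2M_2\xi)^{-\kappa}}{4k_0}=(c_0/\xi)^\kappa.$$

Its total cost is at least this distance. ∎

### B.4 Proof of Lemma 6

Put $\xi=\rho_t+2\epsilon$. If $\xi>c_0$, the claim holds, so suppose $\xi\le c_0$.

The advice has paid $1$, and the algorithm has paid at least $\|x_t\|\ge1-\rho_t$. Hence $Z_t+\epsilon\le\xi$, and Lemma 5 applies. Extend $\mathbf b$ by moving to the origin and staying there, for a total cost of at most $W$. Robustness gives $(c_0/\xi)^\kappa\le RW$, that is, $\xi\ge c_0(RW)^{-1/\kappa}$. ∎

## Appendix C. Proof of Theorems 1 and 3

We use the notation of Appendix A.2. By (4), consistency follows if $\Gamma_{\rm end}\le(1+\epsilon)L$. Since $\rho$ starts at zero and stays nonnegative, it suffices to bound the integral of $\dot\Gamma+\dot\rho$. We split the time into three parts.

**Advice legs.** Here $\dot D+\dot E=1$ and $0\le\dot E\le2$. Since $\rho=D-z$, Lemma 7(a) gives

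$$\dot\Gamma+\dot\rho\le\Lambda\dot E+\dot D\le1+2(\Lambda-1).$$

These legs contribute at most $L+2(\Lambda-1)L$.

**Baseline legs while $K<E$.** We have $E\le2L$ and $\dot K\ge\beta$, so these times have measure at most $2L/\beta$. By Lemma 7(b), they contribute at most $4L/\beta\le2\eta L$.

**Baseline legs while $K\ge E$.** By Lemma 7(b), only times with $\lambda>0$ can contribute positively. At such a time, $\nu=1$ and $\psi<1$, so $K<\beta D/2$. The distance $D$ is at most the combined movement of the advice and the baseline so far, which gives $D\le L+K/\beta$. Together, these inequalities imply

$$D<2L\qquad\text{and}\qquad K<\beta L.\tag{7}$$

Let $I$ be the contribution of these times. We have shown that

$$\Gamma_{\rm end}\le L+2(\Lambda-1)L+2\eta L+I.\tag{8}$$

### C.1 Proof of Theorem 1

Here $\Lambda=1+\eta$, $\beta=2/\eta$, and $\gamma\ge\beta\ln7>\beta$.

By (7), the baseline moves counted in $I$ have total duration at most $L$. By Lemma 7(c), they contribute at most $L/\beta=\eta L/2$.

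On the service legs counted in $I$, we have $\lambda\le D/(K+D)\le2L/(K+2L)$. By Lemma 7(b), they contribute at most

$$\frac1\gamma\int_0^{\beta L}\frac{2L}{K+2L}\,dK=\frac{2L}\gamma\ln(1+1/\eta)=\eta L.$$

Equation (8) gives $\Gamma_{\rm end}\le(1+5.5\eta)L\le(1+\epsilon)L$, which proves consistency.

For the second bound, note that $\Lambda(\kappa+3)\le14/3$ and $\beta=12/\epsilon$. By Lemma 2,

$$\operatorname{cost}(\mathbf x)\le\frac{17}3\operatorname{cost}(\mathbf b)+\frac{56}\epsilon\Big(\operatorname{move}(\mathbf b)+\ln(1+6/\epsilon)\operatorname{serv}(\mathbf b)\Big).$$

The claim follows because $56+17/3<62$. ∎

### C.2 Proof of Theorem 3

At the times counted in $I$, Bernoulli's inequality and (7) give

$$\lambda\le1-\big(1+(D/K)^{1/\kappa}\big)^{-\kappa}\le\kappa(2L/K)^{1/\kappa}.$$

Since $\dot K=\beta$ on all baseline legs, Lemma 7(b) yields

$$I\le\frac{2\kappa}\beta\int_0^{\beta L}(2L/K)^{1/\kappa}\,dK=\frac{2\kappa^2}{\kappa-1}\eta L.$$

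As $\kappa\eta\le1$, we have $\Lambda\le1+2\kappa\eta\le3$. By (8),

$$\Gamma_{\rm end}-L\le\Big(4\kappa+2+\frac{2\kappa^2}{\kappa-1}\Big)\eta L\le\frac{6\kappa^2}{\kappa-1}\eta L=\epsilon L.$$

Lemma 2 bounds the ratio against the baseline by $1+3(\kappa+3)(1+2\eta^{-\kappa})=O_\kappa(\epsilon^{-\kappa})$. ∎

## Appendix D. Proof of Theorem 2

Fix a $(1+\epsilon)$-consistent, $R$-robust algorithm; necessarily $R\ge1$. By Lemma 3, we may assume that it is deterministic and use simple inputs. Lemma 6 applies with $\kappa=1$ and a universal constant $c_0$. In all three parts, the advice moves to a unit vector $a$ in the first round and stays there.

### D.1 Result 1: Bodies

Request $\{a\}$. Then $\rho_1=0$, and we may take $W=2$. Lemma 6 gives $2\epsilon\ge c_0/(2R)$, so $R\ge c_0/(4\epsilon)$.

### D.2 Result 2: The Logarithmic Factor

Since $R\ge1$, it suffices to consider $\epsilon$ below a universal constant. Let $n=\lfloor\log_2(c_0/(4\epsilon))\rfloor$. In round $j=1,\dots,n$, request the segment $[0,a]$ with $h_j=2^{j-1}/R$.

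The trajectory that stays at the origin pays less than $2^j/R$ in the first $j$ rounds. By Lemma 6,

$$\rho_j\ge c_02^{-j}-2\epsilon\ge c_02^{-j-1}.$$

So the algorithm's service cost in each round is $h_j\rho_j\ge c_0/(4R)$. Its total movement is at least $1-\rho_n$. By Lemma 4,

$$\rho_n\le Z_n\le(1+\epsilon)-(1-\rho_n)-\frac{nc_0}{4R}.$$

Hence $R\ge nc_0/(4\epsilon)=\Omega(\ln(2/\epsilon)/\epsilon)$.

### D.3 Result 3: The Dimension

Identify $\mathbb R^{d-1}$ with the hyperplane $a^\perp$.

First suppose that $\epsilon>c_0/11$. Given a body chasing input in $a^\perp$, run the algorithm with any feasible online advice. (In Euclidean space, the proof of Lemma 3 applies to all closed convex sets.) The result is $R$-competitive, so $R\ge C_{d-1}\ge c_0C_{d-1}/(11\epsilon)$.

Now suppose that $\epsilon\le c_0/11$, and put $\omega=c_0/(22R\epsilon)$. We construct an online algorithm in $a^\perp$ that pays at most $3/2$ on every body chasing input with optimum at most $\omega$.

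**The cones.** When a body arrives, intersect it with the ball of radius $\omega$ about the origin, and request the convex hull of this intersection and $a$. An optimal trajectory for the original input lies in the ball. It therefore serves these cones, and it can return to the origin after any prefix for a total cost of at most $2\omega$. By Lemma 6,

$$\rho_t\ge\min\{c_0,11\epsilon\}-2\epsilon=9\epsilon.$$

This also holds for $\rho_0=\|x_0-a\|=1$.

**The direction from the apex changes little.** Let $u_t=(x_t-a)/\rho_t$, so that $u_0=-a$. Define the nonnegative numbers

$$e_t=\|x_t-x_{t-1}\|+\rho_t-\rho_{t-1},\qquad g_t=\frac{\|x_t-x_{t-1}\|+\rho_{t-1}-\rho_t}{\rho_t\rho_{t-1}}.$$

The law of cosines states that

$$\|x_t-x_{t-1}\|^2=(\rho_t-\rho_{t-1})^2+\rho_t\rho_{t-1}\|u_t-u_{t-1}\|^2,$$

so $\|u_t-u_{t-1}\|^2=e_tg_t$. By Lemma 4,

$$\sum_te_t=\operatorname{cost}(\mathbf x)+\rho_T-1\le\epsilon.$$

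Moreover, $g_t=e_t/(\rho_t\rho_{t-1})+2/\rho_t-2/\rho_{t-1}$. Summing and telescoping,

$$\sum_tg_t\le\frac{\epsilon}{81\epsilon^2}+\frac2{9\epsilon}=\frac{19}{81\epsilon}.$$

By the Cauchy–Schwarz inequality, $\sum_t\|u_t-u_{t-1}\|\le\sqrt{19}/9<1/2$. In particular,

$$\langle u_t,-a\rangle=1-\tfrac12\|u_t-u_0\|^2\ge\tfrac78.$$

**The algorithm in the hyperplane.** Answer the original request with

$$y_t=a+\frac{u_t}{\langle u_t,-a\rangle}.$$

This is the point where the ray from $a$ through $x_t$ meets $a^\perp$. It lies in the requested body, and $y_0=0$. On unit vectors with $\langle u,-a\rangle\ge7/8$, the map $u\mapsto u/\langle u,-a\rangle$ has Lipschitz constant at most $8/7+64/49<3$. The total movement of $(y_t)$ is therefore at most $3/2$.

**Removing the bound on the optimum.** We use standard doubling. Stay at the origin while the optimum is zero. Afterwards, let $j$ be the least integer for which the current optimum is at most $2^j\omega$. Follow a copy of the above algorithm that is scaled by $2^j$ and run on the whole input so far.

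Routing each change of copy through the origin shows that copy $j$ accounts for a cost of at most $3\cdot2^j$. If $J$ is the last index, the total cost is at most $6\cdot2^J<12\,\mathrm{OPT}/\omega$. Hence

$$C_{d-1}\le12/\omega=264R\epsilon/c_0.\qquad∎$$

## Appendix E. Proof of Theorem 4

**Part 1: The exponent.** The ratio $B_p(s,t)/B_p(t,s)$ is unchanged when $(s,t)$ is multiplied by a nonzero scalar, so we may view it as a function on the unit circle. It is continuous where $s\ne t$. It tends to $1$ at the two points with $s=t$, because $|s|^p$ has a continuous positive second derivative away from zero. By compactness, $\kappa_p$ is finite.

The pairs $(0,1)$ and $(1,0)$ give the values $p-1$ and $1/(p-1)$. Thus $\kappa_p>1$, and the supremum is attained at a pair with $s\ne t$.

This pair has $s\ne0$. Indeed, for $p<2$, the value at $(0,1)$ is below $1$. For $p>2$, the function $s\mapsto B_p(s,1)/B_p(1,s)$ has derivative $-p\neq0$ at $s=0$. After scaling, we obtain a real number $r\ne1$ with

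$$B_p(1,r)=\kappa_pB_p(r,1).\tag{9}$$

**Part 2: The upper bound.** For unit vectors $u,v\in\ell_p$, we have $v_i^*=|v_i|^{p-1}\operatorname{sgn}(v_i)$. Hence

$$p\,\Delta(u,v)=\sum_iB_p(u_i,v_i)\le\kappa_p\sum_iB_p(v_i,u_i)=\kappa_p\,p\,\Delta(v,u).$$

So $\ell_p$ has asymmetry at most $\kappa_p$, and Theorem 3 applies.

**Part 3: The lower bound.** Let $Y$ be the space of step functions on $[0,1]$ with the $L_p$ norm. We first show that $Y$ attains asymmetry $\kappa_p$.

Given a unit vector $u\in Y$ and a small $w>0$, choose an interval on which $|u|^p$ has integral $w$. Multiply $u$ by $r$ on this interval. The result has norm $N=(1+w(|r|^p-1))^{1/p}$. Let $v$ be its normalization. Then

$$\Delta(v,u)=1-\frac{1+w(r-1)}N=\frac wpB_p(r,1)+O(w^2),$$

$$\Delta(u,v)=1-\frac{1+w(|r|^{p-1}\operatorname{sgn}(r)-1)}{N^{p-1}}=\frac wpB_p(1,r)+O(w^2).$$

Both expressions are continuous in $w$ and independent of $u$. For every small $G$, we can therefore choose $w=O(G)$ with $\Delta(u,v)=G$. By (9), $\Delta(v,u)\le G/\kappa_p+O(G^2)$, as required.

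Now consider a $(1+\epsilon)$-consistent, $R$-robust algorithm in $Y$, for bodies or for functions. Request a single unit vector $a$, with the advice and the baseline both at $a$. Lemma 6, with $\rho_1=0$ and $W=2$, gives

$$R\ge\tfrac12\big(c_0/(2\epsilon)\big)^{\kappa_p}.$$

It remains to transfer this bound to $\ell_p$. The argument applies Lemma 5 with $\xi=2\epsilon$. It therefore uses a finite part of one spiral, which does not depend on the algorithm. These finitely many step functions are constant on the pieces of a common finite partition of $[0,1]$. They thus lie in a subspace isometric to $\ell_p^n$ for some $n$. Every request used in the argument, and hence every answer, lies in this subspace. The same inputs are available in $\ell_p$ and give the same bound. ∎
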